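# Twisted families of derived categories and the failure of Br = Br′ in degree three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classes in $\mathrm H^2(X,\mathbb G_m)$ twist vector bundles, and classes in $\mathrm H^3(X,\mathbb G_m)$ twist linear categories. By Gabber's theorem, every class of degree two on a smooth quasi-projective variety is carried by a twisted vector bundle. We show that the analogue in degree three is false for categories of geometric origin. In characteristic zero, a class is carried by such a twisted family with nonzero Hochschild homology if and only if it dies on a finite étale cover. These classes are also exactly the ones that obstruct étale twists of connected smooth and proper dg algebras. Thus that obstruction takes every possible value over a field, and vanishes identically over a simply connected variety.

**Mathematics Subject Classification 2020.** Primary: 14F22, 14F08. Secondary: 14F35, 19E08.

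## 1 Introduction

### 1.1 An example

Cover the punctured plane $X=\mathbb A^2_{\mathbb C}\smallsetminus\{0\}$ by $U=\{x\neq0\}$ and $V=\{y\neq 0\}$. Let $\alpha\in\operatorname{Br}(U\cap V)$ be the class of the quaternion algebra $(x,y)$. Are there smooth projective surjections $Y\to U$ and $Z\to V$ with an equivalence
$$\operatorname{Perf}(Y_{U\cap V})\simeq\operatorname{Perf}(Z_{U\cap V},\alpha)\tag{1}$$
of $(U\cap V)$-linear stable $\infty$-categories?

One can take $Z$ to be the double cover given by $\sqrt y$, which splits $\alpha$. But then $Y$ would have to ramify along $y=0$. The conic of $\alpha$ also splits $\alpha$, but it degenerates along both axes. These failures prove little, since $Y$ and $Z$ may have any dimension, their fibers may vary in moduli, and (1) need not come from an isomorphism.

The analogous problem one level down always has a solution. Suppose that a quasi-projective variety is covered by two open sets, and that $L$ is a torsion line bundle on their intersection. By Gabber's theorem [dJ], there are nonzero vector bundles on the two open sets which differ on the intersection by tensoring with $L$.

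Nevertheless, (1) has no solution. A solution would be a family of categories on $X$ twisted by a nonzero class in $\mathrm H^3(X,\mathbb G_m)$. We will see that such a family cannot exist, because $X$ is simply connected.

### 1.2 Overview

Throughout, $k$ is a field of characteristic zero and cohomology is étale. Call a smooth and proper dg $k$-algebra $A$ *connected* if $\mathrm{HH}^0(A)=k$ and $\mathrm{HH}^i(A)=0$ for $i<0$. Examples come from geometrically connected smooth projective varieties and from connected acyclic quivers.

Antieau [Ant] introduced the twisted Brauer space $\mathbf{Br}^A(X)$, which classifies the linear categories on $X$ that are étale locally equivalent to $\mathrm{Mod}_A$. Its set of components fits in an exact sequence [Ant, §3.2]
$$\mathrm H^2(X,\mathbb G_m)\to\operatorname{Br}^A(X)\to \mathrm H^1(X,\mathbf{Aut}_A)\xrightarrow{\ o_A\ }\mathrm H^3(X,\mathbb G_m),\tag{2}$$
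where $\mathbf{Aut}_A$ is the sheaf of derived Picard groups. The map $o_A$ is the obstruction to gluing a category from a cocycle of autoequivalences. It is shown in [Ant] to vanish in several examples.

**Problem 1.1.** Which classes in $\mathrm H^3(X,\mathbb G_m)$ are values of some $o_A$?

A cocycle with obstruction $\gamma$ still defines a *$\gamma$-twisted category*, just as a $\mathrm{PGL}_n$-torsor defines a twisted vector bundle. Smooth and proper categories are the analogues of vector bundles at this level. Unlike vector bundles they have moduli, so the analogue of the $\mathrm{Br}=\mathrm{Br}'$ problem is broader than Problem 1.1.

**Problem 1.2.** For which $\gamma\in\mathrm H^3(X,\mathbb G_m)$ is there a nonzero smooth and proper $\gamma$-twisted category?

The earlier results known to us concern fields and finite groups. Eilenberg and Mac Lane [EM] interpreted Galois cohomology classes of degree three as obstructions to descending central simple algebras. Sanford and Snyder [SS] represent $\mathrm H^3(k,\mathbb G_m)$ by invertible fusion categories. Beckmann–Oberdieck [BO] and Bayer–Perry [BP] study the corresponding obstruction for a finite group of autoequivalences. In these settings every class dies on a finite étale cover, so the phenomenon of Section 1.1 does not appear.

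### 1.3 The main theorem

Call a twisted category *geometric* if, étale locally on the base, it is an admissible subcategory of the derived category of a smooth proper family. This is the local form of being of geometric origin, as in [Per].

**Theorem 1.3.** *Let $X$ be a smooth quasi-projective $k$-variety and let $\gamma\in\mathrm H^3(X,\mathbb G_m)$. The following are equivalent.*

1. *The class $\gamma$ dies on a finite étale cover of $X$.*
2. *It dies on $Y$ for some smooth projective surjection $Y\to X$.*
3. *There is a geometric $\gamma$-twisted category whose geometric fibers have nonzero Hochschild homology.*
4. *It lies in the image of $o_A$ for some connected smooth and proper dg $k$-algebra $A$.*
5. *It lies in the image of $o_A$ for the path algebra $A$ of some connected acyclic quiver.*

This solves Problem 1.1. The two extreme cases are as follows.

**Corollary 1.4.** *Every class in $\mathrm H^3(k,\mathbb G_m)$ is a value of $o_A$ for some path algebra $A$. If instead $k$ is algebraically closed and $X$ is smooth, quasi-projective and simply connected, then $o_A=0$ for every connected smooth and proper $A$, and*
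$$\operatorname{Br}^A(X)/\mathrm H^2(X,\mathbb G_m)\cong \mathrm H^1(X,\mathbf{Aut}_A).$$

The theorem solves Problem 1.2 for geometric families with nonzero Hochschild homology, and for all étale twists of connected algebras, including phantoms. It does not treat families with varying fibers that are non-geometric or have zero Hochschild homology. We do not know the answer for those.

The hardest implication is (3)$\Rightarrow$(1). A class that survives on every finite étale cover is nonzero on a $3$-sphere in the profinite homotopy type of $X$. The $K$-theory of a twisted category is a local system on the total space of the $2$-gerbe, and it has a monodromy operator along each $3$-sphere there. A weight argument shows that these operators vanish rationally. The twisting forces one of them to be congruent to the Bott isomorphism modulo a prime, which is a contradiction.

Several of the ideas are borrowed. The weight argument is the one behind the decomposition theorem [Del, BBD]. Antieau–Williams [AW] and Hotchkiss [Hot] use integrality in twisted $K$-theory to study Brauer classes. The topological antecedent of (2)$\Rightarrow$(1) is Weingram's incompressibility theorem [We], which is related to the vanishing of $\pi_2$ for Lie groups and finite $H$-spaces [Bro]. We do not use Weingram's theorem, since a category has no underlying finite complex.

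Section 2 defines twisted categories and constructs them. Section 3 treats étale twists, and Section 4 treats geometric families. Examples are given in Section 5.

## 2 Twisted categories

### 2.1 The definition

Let $X$ be a smooth $k$-variety. The groups $\mathrm H^i(X,\mathbb G_m)$ are torsion for $i\geq2$ [Gr, Proposition 1.4]. The sequence $0\to\mu_\infty\to\mathbb G_m\to\mathbb G_m\otimes\mathbb Q\to0$ therefore gives
$$\mathrm H^3(X,\mu_\infty)\cong\mathrm H^3(X,\mathbb G_m).\tag{3}$$
Let $N(X)\subseteq\mathrm H^3(X,\mathbb G_m)$ be the subgroup of classes that die on a finite étale cover. It is preserved by pullback. Membership can be checked on connected components, after a finite étale cover, or after an algebraic extension of $k$.

Let $\mathbf{Pr}$ be the étale sheaf of spaces classifying linear categories [To2, AG, Ant]. The group stack $K(\mathbb G_m,2)$ acts on it. A gerbe $\alpha$ on $U$ acts by tensoring with the invertible category $\mathrm{Mod}^\alpha_U$ of twisted complexes.

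Represent $\gamma\in\mathrm H^3(X,\mathbb G_m)$ by a map $X\to K(\mathbb G_m,3)$, and let $\mathcal G_\gamma$ be its fiber. This is the $K(\mathbb G_m,2)$-torsor over $X$ of trivializations of $\gamma$.

**Definition 2.1.** A *$\gamma$-twisted category* on $X$ is a $K(\mathbb G_m,2)$-equivariant map $\mathcal C:\mathcal G_\gamma\to\mathbf{Pr}$.

Thus a trivialization $t$ of $\gamma$ over $U$ gives a $U$-linear category $\mathcal C_t$, and there are coherent equivalences $\mathcal C_{t+\alpha}\simeq\mathcal C_t\otimes\mathrm{Mod}^\alpha_U$. The automorphisms of $t$ are the line bundles on $U$. By equivariance, *a line bundle acts on $\mathcal C_t$ by tensor product*. The sign convention for $\gamma$ will not matter.

We call $\mathcal C$ *smooth and proper* if each $\mathcal C_t$ is locally the category of modules over a smooth and proper dg algebra. We call it *geometric* if, in addition, there are an étale cover $U\to X$, a trivialization $t$ over $U$, and a smooth proper morphism $Y\to U$ such that the compact objects of $\mathcal C_t$ form a $U$-linear admissible subcategory of $\operatorname{Perf}(Y)$. Hochschild homology and $K$-theory always refer to compact objects.

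**Lemma 2.2.** *Let $A$ be connected, smooth and proper. Then $\gamma$ is in the image of $o_A$ if and only if there is a $\gamma$-twisted category étale locally equivalent to $\mathrm{Mod}_A$.*

*Proof.* By [Ant, §3.2], the only nonzero homotopy sheaves of $\mathbf{Br}^A$ are $\pi_1=\mathbf{Aut}_A$ and $\pi_2=\mathbb G_m$. Hence $\mathbf{Br}^A\to K(\mathbf{Aut}_A,1)$ is a $K(\mathbb G_m,2)$-torsor, and $o_A$ is induced by its classifying map. An equivariant map $\mathcal G_\gamma\to\mathbf{Br}^A$ is the same as a map $X\to K(\mathbf{Aut}_A,1)$ together with an identification of the pullback of this torsor with $\mathcal G_\gamma$. ∎

### 2.2 Two constructions

**Proposition 2.3.** *If $\gamma$ dies on a smooth projective surjection $f:Y\to X$, then there is a geometric $\gamma$-twisted category whose geometric fibers have nonzero Hochschild homology.*

*Proof.* Fix a trivialization $s$ of $f^*\gamma$. For a trivialization $t$ of $\gamma$ over $U$, the difference $t-s$ is a $\mathbb G_m$-gerbe on $Y_U$. Set
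$$\mathcal C_t=\mathrm{Mod}_{Y_U}^{\,t-s},$$
regarded as a $U$-linear category. This commutes with base change, and it is equivariant by the projection formula.

Suppose that $U$ is affine and étale over $X$. Then $Y_U$ is smooth and quasi-projective, so $t-s$ is represented by an Azumaya algebra [dJ]. By [Ber], $\operatorname{Perf}(Y_U,t-s)$ is admissible in the derived category of a Severi–Brauer scheme over $Y_U$. Thus $\mathcal C$ is geometric.

On a geometric fiber, a twisted vector bundle and a skyscraper sheaf have nonzero Euler pairing. That pairing factors through $\mathrm{HH}_0$, which is therefore nonzero. ∎

The same construction applied to an affine étale cover gives a smooth twisted category for every $\gamma$, which is usually not proper.

Let $Q_{d,r}$ be the quiver with $d$ sources, $d$ sinks, and $r\geq1$ arrows from each source to each sink. The quivers $Q_{1,r}$ are the noncommutative projective spaces of [Ant, §5.5].

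**Proposition 2.4.** *Let $X$ be smooth and quasi-projective, and suppose that $\gamma$ dies on a finite étale cover $Y\to X$ of degree $d$. Then $\gamma$ is in the image of $o_{kQ_{d,r}}$ for some $r$.*

*Proof.* Take $s$ and $\mathcal C$ as in the previous proof. On $Y\times_XY$ we have the gerbe $\beta=p_1^*s-p_2^*s$. By [dJ] there is a $\beta$-twisted vector bundle $F$ that is nonzero on every component. After taking direct sums on the components, we may assume that it has constant rank $r$. The formula
$$\Phi_t(M)=p_{2*}(p_1^*M\otimes F)$$
defines an endofunctor of $\mathcal C_t$. Since $F$ does not depend on $t$, these functors form an endofunctor of the twisted category $\mathcal C$.

Let $\mathcal D_t$ be the category of triples $(M,M',\Phi_tM\to M')$ with $M,M'\in\mathcal C_t$. Its formation commutes with base change and with tensoring by an invertible category. So $\mathcal D$ is again a $\gamma$-twisted category.

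Étale locally on $X$, the cover splits and the gerbes and $F$ are trivial. There $\mathcal D_t$ is the category of modules over the path algebra of $Q_{d,r}$. Now apply Lemma 2.2. ∎

## 3 Obstructions to étale twists

**Lemma 3.1.** *Let $k$ be algebraically closed, $L$ a connected linear algebraic group, and $\kappa\in\mathrm H^3(BL,\mathbb G_m)$. Then $\kappa(P)=0$ for every $L$-torsor $P$ on a smooth variety $X$.*

*Proof.* Choose a representation of $L$ with an invariant open subset $U$, whose complement has codimension at least $3$, such that $U\to U/L$ is a torsor over a smooth variety [Tot, Remark 1.4].

We claim that $\mathrm H^3(U/L,\mathbb G_m)=0$. By (3) and invariance of torsion étale cohomology under extension of algebraically closed fields, we may take $k=\mathbb C$. Then $U$ is $4$-connected, so
$$\pi_1(U/L)=\pi_0(L)=0,\qquad\pi_3(U/L)=\pi_2(L)=0.$$
For a simply connected space the Hurewicz map $\pi_3\to\mathrm H_3$ is onto. Hence $\mathrm H^3(U/L,\mathbb Q/\mathbb Z)=\operatorname{Hom}(\mathrm H_3(U/L),\mathbb Q/\mathbb Z)=0$, proving the claim.

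On $X'=(P\times U)/L$, the pullback of $P$ is also the pullback of $U\to U/L$. So $\kappa(P)$ dies on $X'$. But $X'$ is the complement of a subset of codimension at least $3$ in a vector bundle over $X$. By (3), homotopy invariance and purity, $\mathrm H^3(X,\mathbb G_m)\to\mathrm H^3(X',\mathbb G_m)$ is injective. ∎

**Theorem 3.2.** *If $X$ is smooth and $A$ is connected, smooth and proper, then the image of $o_A$ lies in $N(X)$.*

*Proof.* We may assume that $k$ is algebraically closed. By Toën and Vaquié [TV, Corollary 3.24], $G=\mathbf{Aut}_A$ is a group scheme locally of finite type. Let $P$ be a $G$-torsor.

A torsor under a constant discrete group on a normal variety is split by a finite étale cover [SGA3, Exposé X, §5]. Apply this to $G/G^0$. After replacing $X$ by such a cover, we may assume that $P$ comes from a $G^0$-torsor.

By Chevalley's theorem, $G^0$ is an extension of an abelian variety $B$ by a connected linear group $L$. Let $b\in\mathrm H^1(X,B)$ be the induced class. Some multiple $mb$ with $m\geq1$ vanishes at the generic points. A rational section of a $B$-torsor on a smooth variety is everywhere defined, by Weil's extension theorem applied étale locally. So $mb=0$, and $b$ comes from $\mathrm H^1(X,B[m])$.

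After a further finite étale cover we therefore have $b=0$, and $P$ comes from an $L$-torsor. Lemma 3.1 now gives $o_A(P)=0$. ∎

## 4 Geometric twisted categories

The purpose of this section is to prove the remaining implication.

**Theorem 4.1.** *Let $X$ be a smooth $k$-variety. If there is a geometric $\gamma$-twisted category $\mathcal C$ whose geometric fibers have nonzero Hochschild homology, then $\gamma\in N(X)$.*

We first reduce to the case where $k$ is finitely generated. The stack of smooth and proper categories commutes with filtered colimits of rings [To1]. It is the union of the open substacks on which the fiberwise Hochschild cohomology vanishes below a fixed degree, and each of these is truncated. Étale sheafification preserves compatibility with filtered colimits for truncated presheaves. So the quotients of these substacks by $K(\mathbb G_m,2)$ also commute with filtered colimits.

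Since $X$ is quasi-compact, $\mathcal C$ is a map from $X$ to one of these quotients. Hence $X$, $\gamma$ and $\mathcal C$ descend to a finitely generated field, as do the finitely many data exhibiting $\mathcal C$ as geometric.

After a finite extension and passage to a component, we may assume that $\sqrt{-1}\in k$ and that $\overline X=X_{\overline k}$ is connected. Fix $x\in X(\overline k)$. By (3), $\gamma$ comes from a class $c\in\mathrm H^3(X,\mu_n)$. Let
$$q:\mathcal G\to X$$
be the sheaf of trivializations of $c$ on the small étale site. It is locally constant with stalk $K(\mu_n,2)$, and it maps to $\mathcal G_\gamma$. Fix a base point in $\mathcal G_x$, and write $\mathcal C_x$ for the corresponding $\overline k$-linear category.

### 4.1 Three-spheres

A space is *$\pi$-finite* if it has finitely many components and finitely many nonzero homotopy groups, all finite. We use the following facts from [Hoy] and [Lu, Appendix E].

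The profinite homotopy type of $(\overline X,x)$ is a cofiltered system $\{W_a\}$ of pointed connected $\pi$-finite spaces. The $\infty$-category of locally constant sheaves of $\pi$-finite spaces on $\overline X$ is the colimit of the $\infty$-categories of such local systems on the $W_a$. The space $\Pi=\lim W_a$ has $\pi_j\Pi=\lim\pi_jW_a$.

Every such sheaf on $\overline X$ thus gives a local system on $\Pi$, with the same stalk at $x$. In particular, $\overline{\mathcal G}$ gives a fibration
$$K(\mu_n,2)\to T\to\Pi.$$

**Lemma 4.2.** *If $\mu_n=\pi_2K(\mu_n,2)\to\pi_2T$ is injective, then $\gamma\in N(X)$.*

*Proof.* The hypothesis says that the map $\pi_3\Pi\to\mu_n$ induced by $c$ is zero. The class $c$ comes from a map $c_a:W_a\to K(\mu_n,3)$. Since the groups $\pi_3W_b$ are finite, the image of $\pi_3\Pi$ in $\pi_3W_a$ is the image of some $\pi_3W_b$. Changing $a$, we may assume that $c_a$ is zero on $\pi_3$.

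Let $\widetilde W$ be the universal cover of $W_a$. By the Hurewicz theorem, the image of $c_a$ in $\mathrm H^3(\widetilde W,\mu_\infty)=\operatorname{Hom}(\mathrm H_3\widetilde W,\mu_\infty)$ is zero. So $\gamma$ dies on the finite étale cover of $\overline X$ determined by $\widetilde W$. ∎

It therefore suffices to fix a prime $\ell$ and show that no element of order $\ell$ in $\mu_n$ dies in $\pi_2T$.

Call a sheaf of spectra on $\mathcal G$ or $\overline{\mathcal G}$ *finite* if it is bounded and its homotopy sheaves are locally constant finite $\ell$-groups. Applying the preceding construction to its deloopings gives a local system of spectra on $T$. Taking limits gives an exact functor from pro-objects of finite sheaves to local systems of spectra on $T$.

We regard a lisse $\mathbb Z_\ell$-sheaf $V$ as the pro-object $\{V/\ell^\nu\}$. Since the fibers of $q$ are simply connected, lisse sheaves on $\mathcal G$ are the same as lisse sheaves on $X$.

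### 4.2 The local system of K-theory spectra

Say that a lisse $\mathbb Q_\ell$-sheaf on $X$ *has weight $w$* if, on an étale cover, it has a finite filtration whose quotients extend to pointwise pure lisse sheaves of weight $w$ on a normal model of finite type over $\mathbb Z[1/\ell]$. This condition passes to subquotients and extensions. Weights behave in the usual way under duals and tensor products.

Let $\mathcal K_\nu$ be the sheaf of spectra on $\mathcal G$ associated to
$$(U,t)\longmapsto L_{K(1)}K(\mathcal C_t)/\ell^\nu,$$
where $U$ is affine and étale over $X$, $t\in\mathcal G(U)$, and the localization is at $\ell$. Put $K_x=L_{K(1)}K(\mathcal C_x)$.

By Suslin [Su], $K(\overline k)^\wedge_\ell\simeq ku^\wedge_\ell$ and $L_{K(1)}K(\overline k)\simeq KU^\wedge_\ell$. So $K_x$ is a module over $ku_\ell^\wedge$ on which any generator of $\pi_2ku^\wedge_\ell$ acts invertibly.

**Lemma 4.3.** *For every $j$, the tower $\{\pi_j\mathcal K_\nu\}$ is pro-isomorphic to a lisse $\mathbb Z_\ell$-sheaf $V_j$ on $X$ with stalk $\pi_jK_x$. The sheaf $V_j\otimes\mathbb Q$ has weight $-j$. It is nonzero for $j=0$ or for $j=1$.*

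*Proof.* The first two assertions are local. Locally, the tower $\{\mathcal K_\nu\}$ is a retract of the corresponding tower for $\operatorname{Perf}(Y)$, where $f:Y\to U$ is smooth and proper.

For $\operatorname{Perf}(Y)$, Thomason's descent theorem [Th, CM] gives a spectral sequence with terms $R^sf_*\mu_{\ell^\nu}^{\otimes m}$, converging to the homotopy sheaf of degree $2m-s$. It has finitely many columns. By smooth and proper base change, the homotopy sheaves are finite and locally constant, and their stalks are computed on the fibers of $f$. These properties pass to retracts.

In particular, $\pi_jK_x$ is finitely generated over $\mathbb Z_\ell$. So $\{\pi_j(K_x/\ell^\nu)\}$ is pro-isomorphic to $\{(\pi_jK_x)/\ell^\nu\}$, which gives $V_j$. Locally $V_j\otimes\mathbb Q$ is filtered by subquotients of the sheaves $R^{2m-j}f_*\mathbb Q_\ell(m)$. These have weight $-j$ by [Del].

For the last assertion, embed $\overline k$ in $\mathbb C$. For a smooth proper variety, $K(1)$-local $K$-theory is unchanged by this extension and is the $\ell$-completion of Blanc's topological $K$-theory [Bl, AH]. The latter has finitely generated homotopy groups. Its complexification is periodic cyclic homology, and the spectral sequence from Hochschild homology degenerates. These comparisons are natural in the category, so they hold for the retract $\mathcal C_x$. Therefore
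$$\operatorname{rank}\pi_0K_x+\operatorname{rank}\pi_1K_x=\dim\mathrm{HH}_*(\mathcal C_x)>0.\qquad∎$$

Choose $i\in\{0,1\}$ with $V_i\otimes\mathbb Q\neq0$, and set
$$\mathcal E=\{\tau_{[i,i+2]}\mathcal K_\nu\}_\nu .$$
This is a pro-object of finite sheaves, with Postnikov layers $V_j[j]$ for $i\le j\le i+2$. The associated local system on $T$ has fiber $E=\tau_{[i,i+2]}K_x$.

### 4.3 Weights

**Lemma 4.4.** *Let $V$ be a lisse $\mathbb Q_\ell$-sheaf of weight $w$ on $X$. If $s+w>0$, then no subquotient of $\mathrm H^s(\overline X,V)$ has a nonzero $\operatorname{Gal}(\overline k/k)$-invariant vector.*

*Proof.* Stratify $X$ so that the étale cover in the definition of weight has a finite étale multisection over each stratum. Apply Deligne's bound [Del, Théorème 3.3.1] and generic base change on these multisections. Transfer and dévissage then show that the irreducible subquotients of $\mathrm H^j_c(\overline X,V^\vee)$ have weight at most $j-w$. Since $X$ is smooth, Poincaré duality shows that those of $\mathrm H^s(\overline X,V)$ have weight at least $s+w$. ∎

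**Lemma 4.5.** *Let $V$ and $V'$ be lisse $\mathbb Z_\ell$-sheaves on $X$. Their mapping spectrum as pro-objects of finite sheaves on $\overline{\mathcal G}$ satisfies, Galois-equivariantly,*
$$\pi_{-s}\operatorname{map}(V,V')\otimes\mathbb Q\cong\mathrm H^s\big(\overline X,\mathcal{H}om(V,V')\otimes\mathbb Q\big).$$

*Proof.* We may assume that $V$ and $V'$ are torsion-free. Then
$$\operatorname{map}(V,V')=\lim_\nu\Gamma(\overline{\mathcal G},\mathcal M_\nu),\qquad \mathcal M_\nu=\operatorname{colim}_\mu\mathcal{M}ap(V/\ell^\mu,V'/\ell^\nu).$$
The stalks of $\mathcal M_\nu$ are finite sums of copies of $\operatorname{map}(H\mathbb Z,H\mathbb Z/\ell^\nu)$. So $\mathcal M_\nu$ is coconnective, with $\pi_0=\mathcal{H}om(V,V')/\ell^\nu$.

The integral homology of the spectrum $H\mathbb Z$ is finite in each positive degree. Hence each negative homotopy sheaf of $\mathcal M_\nu$ is killed by an integer independent of $\nu$. The same holds for each higher direct image of $\pi_0\mathcal M_\nu$ under $q$, because $K(\mu_n,2)$ has finite homology in each positive degree.

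It follows that each homotopy group of the cofiber of
$$\Gamma\big(\overline X,\mathcal{H}om(V,V')/\ell^\nu\big)\to\Gamma(\overline{\mathcal G},\mathcal M_\nu)$$
is killed by an integer independent of $\nu$. Pass to the limit and tensor with $\mathbb Q$. ∎

**Proposition 4.6.** *On $\overline{\mathcal G}$ there is a map $V_i[i]\to\mathcal E$ that induces multiplication by a nonzero integer on $V_i$.*

*Proof.* Filter $\operatorname{map}(V_i[i],\mathcal E)$ by the Postnikov tower of $\mathcal E$, and tensor with $\mathbb Q$. By Lemma 4.5 this gives a spectral sequence of $\mathbb Q_\ell$-vector spaces with
$$\mathrm E_2^{s,t}=\mathrm H^s\big(\overline X,\mathcal{H}om(V_i,V_{i+t})\otimes\mathbb Q\big),\qquad0\le t\le2.$$
It is Galois-equivariant, because $\mathcal E$ is defined over $k$.

The identity in $\mathrm E_2^{0,0}$ is invariant. For $r=2,3$, its differential $d_r$ lies in a subquotient of $\mathrm E_2^{r,r-1}$. The coefficient sheaf there has weight $1-r$, and $r+(1-r)>0$. By Lemma 4.4 both differentials vanish. So a nonzero multiple of the identity lifts to $\mathcal E$. ∎

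### 4.4 The Bott element

The loop space $\Omega T$ acts on $E$. Given a pointed map $g:S\to\Omega T$ and a class $v\in\pi_iE$, apply the action to $v$ and subtract $v$. This gives a map
$$g\cdot v:\Sigma^i\Sigma^\infty S\to E,$$
which is natural in $S$ and in the local system.

**Lemma 4.7.** *For every $\psi:S^2\to\Omega T$ and $v\in\pi_iE$, the element $\psi\cdot v\in\pi_{i+2}E$ is torsion.*

*Proof.* By Proposition 4.6, a nonzero multiple of $v$ comes from the local system $V_i[i]$. The fiber of that local system has $\pi_{i+2}=0$. ∎

*Proof of Theorem 4.1.* Suppose that $\zeta\in\mu_n$ has order $\ell$ and dies in $\pi_2T$. Let $M=S^1\cup_\ell e^2$ be the Moore space, and let $p:M\to S^2$ collapse the circle. The element $\zeta$ defines a map $M\to B\mu_n$. Consider the composite
$$b:M\to B\mu_n=\Omega K(\mu_n,2)\to\Omega T.$$
We compute $b\cdot v$ in two ways.

By assumption, $b$ is null on $S^1$. So $b\simeq\psi\circ p$ for some $\psi:S^2\to\Omega T$, and
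$$b\cdot v=(\psi\cdot v)\circ\Sigma^ip.\tag{4}$$

On the other hand, by Definition 2.1, $B\mu_n$ acts on $\mathcal C_x$ by tensoring with one-dimensional $\overline k$-vector spaces. Its action on $E$ is therefore given by the map $B\mu_n\to B\overline k^\times\to\Omega^\infty K(\overline k)$ and the $K(\overline k)$-module structure of $E$.

The resulting reduced class on $M$ is the Bott element of $K_2(\overline k;\mathbb Z/\ell)$. Its Bockstein is $\zeta\in K_1(\overline k)$, so it is nonzero. Since
$$K_2(\overline k;\mathbb Z/\ell)=(\pi_2ku^\wedge_\ell)/\ell,$$
it is the reduction of a generator $u\in\pi_2ku^\wedge_\ell$. Hence
$$b\cdot v=(uv)\circ\Sigma^ip.\tag{5}$$

The kernel of precomposition with $\Sigma^ip$ on $\pi_{i+2}E$ is $\ell\,\pi_{i+2}E$. Comparing (4) and (5) gives
$$uv\equiv\psi\cdot v\pmod{\ell\,\pi_{i+2}E}\qquad\text{for all }v\in\pi_iE.$$
Multiplication by $u$ is an isomorphism $\pi_iE\to\pi_{i+2}E$, while $\psi\cdot v$ is torsion by Lemma 4.7. So $\pi_{i+2}E$ modulo torsion is $\ell$-divisible. But it is a nonzero finitely generated free $\mathbb Z_\ell$-module, by Lemma 4.3 and the choice of $i$. This is a contradiction.

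Thus $\mu_n\to\pi_2T$ is injective, and Lemma 4.2 applies. ∎

*Proof of Theorem 1.3.* The implications (1)$\Rightarrow$(2) and (5)$\Rightarrow$(4) are immediate. Proposition 2.3 gives (2)$\Rightarrow$(3), and Theorem 4.1 gives (3)$\Rightarrow$(1). Proposition 2.4 gives (1)$\Rightarrow$(5), and Theorem 3.2 gives (4)$\Rightarrow$(1). ∎

## 5 Examples

### 5.1 Fields and abelian varieties

Every class in $\mathrm H^3(k,\mathbb G_m)$ dies on a finite extension of $k$. This proves the first part of Corollary 1.4.

If $X$ is a complex abelian variety of dimension $g$, then (3) gives $\mathrm H^3(X,\mathbb G_m)\cong(\mathbb Q/\mathbb Z)^{\binom{2g}{3}}$. The étale cover $[m]:X\to X$ acts on this group by $m^3$. So here too every class is an obstruction for some path algebra.

### 5.2 Varieties with finite fundamental group

If $k$ is algebraically closed and $X$ is simply connected, then $N(X)=0$. Theorem 3.2 and the sequence (2) give the second part of Corollary 1.4.

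More generally, let $X$ be a smooth complex variety with finite topological fundamental group. Then
$$\mathrm H^3(X,\mathbb G_m)\cong\operatorname{Hom}(\mathrm H_3(X,\mathbb Z),\mathbb Q/\mathbb Z).$$
The Hurewicz theorem on the universal cover shows that $N(X)$ consists of the homomorphisms that vanish on spherical classes. By transfer, $N(X)$ is killed by $|\pi_1X|$, so it is finite. In contrast, $\mathrm H^3(X,\mathbb G_m)$ contains $(\mathbb Q/\mathbb Z)^{b_3(X)}$.

For the affine variety $\mathrm{SL}_2$ we have $\mathrm H^3(X,\mathbb G_m)\cong\mathbb Q/\mathbb Z$, and for a smooth quintic threefold we have $\mathrm H^3(X,\mathbb G_m)\cong(\mathbb Q/\mathbb Z)^{204}$. In both cases
$$\mathrm H^3(X,\mathbb G_m)\to\mathrm H^3(Y,\mathbb G_m)$$
is injective for every smooth projective surjection $Y\to X$. So the nonzero classes have no analogue of a Severi–Brauer scheme.

### 5.3 The example of the introduction

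Suppose that an equivalence (1) exists. The families $Y$ and $Z$ give sections of the sheaf $\mathbf{Pr}/K(\mathbb G_m,2)$ over $U$ and $V$, and (1) glues them to a twisted category on $X=\mathbb A^2_{\mathbb C}\smallsetminus\{0\}$. This category is geometric, and its fibers have nonzero Hochschild homology. Up to sign, its twist is the image of $\alpha$ under the boundary map in the Mayer–Vietoris sequence
$$\operatorname{Br}(U)\oplus\operatorname{Br}(V)\to\operatorname{Br}(U\cap V)\to\mathrm H^3(X,\mathbb G_m).$$
Both $U$ and $V$ are isomorphic to $\mathbb G_m\times\mathbb A^1$, which has trivial Brauer group. The class $\alpha$ is nonzero, since it ramifies along the axes. So the twist is nonzero. As $X$ is simply connected, this contradicts Theorem 4.1.
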